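\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{Optimal Strategyproof Approximation Mechanisms\\ for Minimax Approval Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the election of a committee of $k$ out of $m$ candidates. Every voter approves a set of candidates, and its cost is the Hamming distance between this set and the committee. The goal is to minimize the maximum cost by a \emph{strategyproof} mechanism, that is, one under which no voter gains from a false ballot. Caragiannis, Kalaitzis and Markakis showed in 2010 that the best approximation ratio of a deterministic strategyproof mechanism lies between $2-\frac{2}{k+1}$ and $3-\frac{2}{k+1}$.

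We close this gap. Our main results, for sufficiently many voters, are the following. We determine the optimal deterministic ratio exactly for every $m$ and $k$; it equals $3-\frac{2}{k+1}$ whenever $m\geq 3k+1$. We show that randomized mechanisms face the same bound as $m$ grows. Finally, we design a group strategyproof randomized mechanism that is optimal up to an additive $\bigO(1/m)$ for all $m\geq 3k+1$, and that beats every deterministic strategyproof mechanism when $k$ is much larger than $\sqrt{m}$. The lower bounds adapt a recursive construction that Alon, Feldman, Procaccia and Tennenholtz devised for locating a facility on a tree.
\end{abstract}

\section{Introduction}

A group of voters has to elect a committee of a prescribed size $k$ from a set of $m$ candidates. Each voter casts a \emph{ballot}, which lists any number of approved candidates. The voter is displeased by every approved candidate who is left out and by every unapproved candidate who is elected. Its \emph{cost} is the number of such candidates, namely the Hamming distance between its ballot and the committee.

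The candidates need not be people. They may be papers competing for the slots of a conference, or the items to be kept in a shared cache. In such applications a majority should not be able to impose an outcome that is very bad for the others. This led Brams, Kilgour and Sanver~\cite{BKS07} to propose \emph{minimax approval voting}, which elects a committee whose maximum cost is as small as possible.

The minimax rule can be manipulated, as a voter may pull the committee toward its ballot by exaggerating. A \emph{mechanism}, which maps ballots to a committee, is \emph{strategyproof (SP)} if lying never pays. Since votes cannot be accompanied by payments, the price of strategyproofness has to be paid in the quality of the outcome. We ask how high this price is: what is the smallest factor within which an SP mechanism can approximate the optimal maximum cost? The question is not computational, and our lower bounds apply regardless of running time.

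\paragraph{Related work.}
The question belongs to approximate mechanism design without money, as formulated by Procaccia and Tennenholtz~\cite{PT09}. LeGrand, Markakis and Mehta~\cite{LMM07} observed that padding or trimming one voter's ballot to size $k$ gives a 3-approximation. The closest work is that of Caragiannis, Kalaitzis and Markakis~\cite{CKM10}. They proved that every Pareto efficient rule has ratio at most $3-\frac{2}{k+1}$, and that this ratio can be obtained by a \emph{group strategyproof (GSP)} mechanism. For deterministic mechanisms they gave a lower bound of $3-\frac{4}{k+1}$ under group strategyproofness, but only $2-\frac{2}{k+1}$ under strategyproofness. This left open whether an SP mechanism can achieve, say, a ratio of two.

Later work gave polynomial time approximation schemes that ignore incentives~\cite{BS14,CKSS18}, and showed that a strong form of group strategyproofness rules out any finite ratio~\cite{CLMP24}. To our knowledge the gap for SP mechanisms has not been narrowed since 2010, and no lower bound was known for randomized mechanisms.

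Our main tool comes from facility location. Alon, Feldman, Procaccia and Tennenholtz~\cite{AFPT09} proved a lower bound of $2-o(1)$ for the maximum cost on trees. They split a group of colocated agents among many neighboring vertices, noted that strategyproofness keeps the facility away from the vertex that the group has left, found by averaging a subgroup that is even farther from the facility, and recursed. The second of these steps is also known as partial group strategyproofness~\cite{LSWZ10}. Related recursions, with fresh coordinates in the role of fresh branches, were recently used in Euclidean space by Hastings and Ivkov~\cite{HI26} and by Nguyen, Perotin and Simon~\cite{NPS26}. We also borrow from Gomes et al.~\cite{GKSS26} and from~\cite{HI26} the closing step of spreading a group all around its location. In all these settings a dictatorship has ratio two, so none of these lower bounds exceeds two.

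\paragraph{Our results and techniques.}
Electing $k$ candidates is the same as rejecting $m-k$, so our bounds depend on
\[
\kappa=\min\{k,m-k\}\qquad\text{and}\qquad u=\max\{k,m-k\}.
\]
They are summarized in Table~\ref{tab:results}, in which
\begin{equation}
\label{eq:DR}
D(m,k)=\max_{1\leq r\leq \kappa+1}\frac{\min\{3r-2,\,m\}}{r},
\qquad
R(m,k)=1+\max_{1\leq s\leq \kappa}\frac{2us}{(u+s)(s+1)},
\end{equation}
and both maxima are over integers.

\begin{table}
\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{} & \textbf{Known~\cite{CKM10}} & \textbf{$m\geq 3\kappa+1$} & \textbf{All $m$}\\
\hline
\textbf{Det} & UB $3-\frac{2}{k+1}$ & UB $3-\frac{2}{\kappa+1}$ & UB $D(m,k)$ (Thm~\ref{thm:det_ub})\\
 & LB $2-\frac{2}{k+1}$ & LB $3-\frac{2}{\kappa+1}$ & LB $D(m,k)$ (Thm~\ref{thm:det_lb})\\
\hline
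\textbf{Ran} & UB $3-\frac{2}{k+1}$ & UB $R(m,k)+\frac{26}{m}$ (Thm~\ref{thm:rand_ub}) & $3-\Theta\big(\frac{1}{\kappa}+\frac{1}{\sqrt{m}}\big)$\\
 & no LB & LB $R(m,k)$ (Thm~\ref{thm:rand_lb}) & (Cor~\ref{cor:rand})\\
\hline
\end{tabular}
\end{center}
\caption{Approximation ratios of deterministic (Det) and randomized (Ran) mechanisms. Every upper bound (UB) is achieved by a GSP mechanism, for any number of voters. Every lower bound (LB) holds for all SP mechanisms, given sufficiently many voters.}
\label{tab:results}
\end{table}

In Section~\ref{sec:det} we resolve the deterministic case. Serial dictatorship has ratio at most $D(m,k)$, essentially by the argument of~\cite{CKM10}. Our first main result says that nothing does better.
\medskip

\noindent\textbf{Theorem~\ref{thm:det_lb}.} If there are at least $(m+1)^{2\kappa+1}$ voters, then every deterministic SP mechanism has ratio at least $D(m,k)$. For $m\geq 3k+1$ this bound is $3-\frac{2}{k+1}$.
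\medskip

The recursion gets past two because a ballot need not be a feasible outcome. We start all the voters at a ballot that is too small to be a committee, and grow it one candidate at a time. At each step we follow a subgroup whose new candidate the mechanism has neglected. The group thus travels \emph{toward} the feasible outcomes without getting any closer to the elected committee. When its ballot reaches size $k$, this ballot is a good committee for everyone who was left behind, yet the mechanism is committed to staying far from it.

In Section~\ref{sec:rand} we turn to randomization. The same construction gives a lower bound, which we nearly match with a new mechanism. The mechanism completes the first voter's ballot at random, except for two seats that it reserves for one other voter.
\medskip

\noindent\textbf{Theorems~\ref{thm:rand_lb} and~\ref{thm:rand_ub}.} There is a GSP randomized mechanism with ratio at most $R(m,k)+26/m$. If $m\geq 3\kappa+1$ and there are at least $(m+1)^{2\kappa+1}$ voters, then every randomized SP mechanism has ratio at least $R(m,k)$.
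\medskip

For fixed $k$ the optimal randomized ratio therefore tends to $3-\frac{2}{k+1}$. On the other hand, if $\sqrt{m}\leq k<m/3$ then it is $3-4/\sqrt{m-k}+\bigO(1/m)$, which is better than the deterministic ratio when $m$ is large.

In Section~\ref{sec:few} we show that far smaller electorates suffice. Given enough candidates, the exact deterministic bound holds with $2^{\bigO(\log^2(k+1))}$ voters, and a randomized bound of $3-\epsilon$ holds with a number of voters that depends only on $\epsilon$.

\paragraph{Open problems.}
The randomized ratio is determined only up to an additive $\bigO(1/m)$ when $m\geq 3\kappa+1$. For smaller $m$, its distance from three is determined only up to a constant factor. We also do not know whether the bound $3-\frac{2}{k+1}$ already holds when the number of voters is polynomial in $k$.

\section{Preliminaries}

Let $N=\{1,\ldots,n\}$ be the set of voters, let $C$ be a set of $m$ candidates, and let $1\leq k\leq m-1$. A \emph{ballot} is any subset of $C$, possibly empty, and a \emph{committee} is a subset of size $k$. A \emph{profile} $\bA=\langle A_1,\ldots,A_n\rangle$ specifies a ballot for each voter. The distance between two sets is the size of their symmetric difference, and is denoted by $d$. For a ballot $A$ and a committee $W$,
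\begin{equation}
\label{eq:dist}
d(A,W)=|A|-k+2\,|W\setminus A|.
\end{equation}
In particular, the distances from a ballot to all committees have the same parity. Any two committees satisfy $d(W,W')=2|W\setminus W'|\leq 2\kappa$.

A \emph{deterministic mechanism} $f$ maps each profile to a committee, and a \emph{randomized mechanism} maps each profile to a distribution over committees. We regard the former as a special case of the latter. The cost of a voter with ballot $A$ under a distribution $P$ is $\E_{W\sim P}[d(A,W)]$. We write
\[
w(A,P)=\E_{W\sim P}\big[\,|W\setminus A|\,\big]
\]
for the expected number of seats that are \emph{wasted} from this voter's point of view. By~\eqref{eq:dist}, the voter prefers one distribution to another exactly when it wastes fewer seats.

A mechanism is \emph{SP} if $w(A_i,f(\bA))\leq w(A_i,f(\bA'))$ whenever $\bA'$ differs from $\bA$ only in the ballot of voter $i$. It is \emph{GSP} if, whenever $\bA'$ differs from $\bA$ only in the ballots of a nonempty coalition, this inequality holds for some member $i$ of the coalition.

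The \emph{maximum cost} of a committee is $\mc(W,\bA)=\max_{i\in N}d(A_i,W)$, and that of a distribution is $\mc(P,\bA)=\E_{W\sim P}[\mc(W,\bA)]$. Let $\opt(\bA)$ be the smallest maximum cost of a committee. The \emph{ratio} of $f$ is the least $\alpha$ such that $\mc(f(\bA),\bA)\leq\alpha\cdot\opt(\bA)$ for all $\bA$. If $W^*$ is an optimal committee, then by the triangle inequality every committee $W$ satisfies
\begin{equation}
\label{eq:triangle}
\mc(W,\bA)\leq \opt(\bA)+d(W,W^*).
\end{equation}

Replacing all ballots and committees by their complements preserves distances and exchanges $k$ with $m-k$. It therefore preserves strategyproofness, group strategyproofness and ratios, as well as $\kappa$, $u$, $D(m,k)$ and $R(m,k)$. We refer to this symmetry as \emph{duality}.

\section{Deterministic Mechanisms}
\label{sec:det}

We begin with the upper bound, which is short, and then show that it cannot be improved.

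\subsection{Serial Dictatorship}

\begin{mechanism}[Serial Dictatorship]
\label{mech:sd}
Start with the set of all committees. For $i=1,\ldots,n$, keep only those remaining committees that are closest to $A_i$. Return the first remaining committee in a fixed order.
\end{mechanism}

The next proof is the Pareto efficiency argument of Caragiannis et al.~\cite{CKM10}, combined with the trivial bounds $m$ and $2\kappa$ on distances.

\begin{theorem}
\label{thm:det_ub}
Mechanism~\ref{mech:sd} is GSP and has ratio at most $D(m,k)$.
\end{theorem}

\begin{proof}
A deviating coalition cannot affect the set of committees that remain when the turn of its first member comes. By voting truthfully this member gets a best committee in that set, so the mechanism is GSP.

Let $W$ be the outcome, let $W^*$ be optimal, and let $r=\opt(\bA)$. If all voters are indifferent between $W$ and $W^*$, then $W$ is optimal. Otherwise, the first voter $j$ who is not indifferent prefers $W$, and by parity $d(A_j,W)\leq r-2$. Hence $r\geq 2$ and $d(W,W^*)\leq 2r-2$. By~\eqref{eq:triangle},
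\[
\mc(W,\bA)\leq\min\{3r-2,\;r+2\kappa,\;m\}.
\]
If $r\leq\kappa+1$ this is at most $r\cdot D(m,k)$ by definition. If $r>\kappa+1$ we use
\[
\frac{\min\{r+2\kappa,\,m\}}{r}\leq\frac{\min\{3\kappa+1,\,m\}}{\kappa+1}\leq D(m,k). \qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}

It is helpful to first see the construction for one seat, four candidates and twelve voters. Let each candidate be approved, alone, by three voters, and let $c$ be a candidate who loses. Now let the three supporters of $c$ switch, one at a time, to the three ballots of size three that contain $c$. Each of them would have liked $c$ to win before switching, so under an SP mechanism $c$ still loses. The winner is missing from one of the three new ballots, whose owner has cost four. Electing $c$ would have given every voter a cost of two.

The general case repeats this maneuver. The following two lemmas are the analog for ballots of the recursive step in~\cite{AFPT09}. We state them, and the construction itself, for randomized mechanisms as well.

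\begin{lemma}
\label{lem:group}
Let $f$ be SP, let all the voters in $S\subseteq N$ cast the ballot $A$ in $\bA$, and let $\bA'$ agree with $\bA$ outside $S$. Then $w(A,f(\bA'))\geq w(A,f(\bA))$.
\end{lemma}

\begin{proof}
Change the ballots in $S$ one at a time. Each change is a possible lie by a voter whose true ballot is $A$, so it cannot decrease $w(A,f(\cdot))$.
\end{proof}

In the situation of Lemma~\ref{lem:group}, let $B_1,\ldots,B_q$ be pairwise disjoint subsets of $C\setminus A$. To \emph{split $S$ along $B_1,\ldots,B_q$} means to partition $S$ into $q$ subgroups, each of size at least $\lfloor |S|/q\rfloor$, and to let the $j$th subgroup cast $A\cup B_j$.

\begin{lemma}
\label{lem:split}
Let $f$ be SP, and let $\bA'$ be obtained from $\bA$ by splitting $S$ along $B_1,\ldots,B_q$. Then there is an index $j$ such that
\[
w(A\cup B_j,f(\bA'))\geq\Big(1-\frac{1}{q}\Big)\,w(A,f(\bA)).
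\]
If $f$ is deterministic and $q>k$, the factor $1-1/q$ can be omitted.
\end{lemma}

\begin{proof}
The sets $W\cap B_j$ are disjoint subsets of $W\setminus A$. Therefore every committee $W$ satisfies
\[
\sum_{j=1}^q|W\setminus(A\cup B_j)|=q\,|W\setminus A|-\sum_{j=1}^q|W\cap B_j|\geq(q-1)\,|W\setminus A|.
\]
Take the expectation over $W\sim f(\bA')$, choose the index with the largest term, and apply Lemma~\ref{lem:group}. If $f$ is deterministic and $q>k$, then $f(\bA')$ is disjoint from some $B_j$. For this index $w(A\cup B_j,f(\bA'))=w(A,f(\bA'))$, and Lemma~\ref{lem:group} applies again.
\end{proof}

\begin{lemma}
\label{lem:hard}
Let $1\leq s\leq k\leq m/2$ and $n\geq(m+1)^{2s+1}$, and let $f$ be SP. Then there are a profile $\bA$ and a committee $W^*$ with the following properties.
\begin{enumerate}
\item $\opt(\bA)\leq s+1$.
\item $\mc(W,\bA)\geq\min\{m,\;d(W,W^*)+s+1\}$ for every committee $W$.
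\item $\E_{W\sim f(\bA)}[d(W,W^*)]\geq\frac{2us}{u+s}$. If $f$ is deterministic, then $d(f(\bA),W^*)\geq 2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $u=m-k\geq k$. For $t=0,\ldots,s$ we construct a profile $\bA^t$ and a group $S^t$ of at least $(m+1)^{2s+1-t}$ voters, who all cast a ballot $T^t$ of size $k-s+t$ in $\bA^t$. Let $w_t=w(T^t,f(\bA^t))$.

Initially $S^0=N$, and $T^0$ is an arbitrary set of size $k-s$. Every committee has at least $s$ members outside $T^0$, so $w_0\geq s$.

Given $\bA^t$ with $t<s$, obtain $\bA^{t+1}$ by splitting $S^t$ along the singletons of $C\setminus T^t$. Their number is $q_t=u+s-t$, and $k<q_t\leq m$. Let $S^{t+1}$ be the subgroup provided by Lemma~\ref{lem:split}, and let $T^{t+1}$ be its ballot. The other subgroups never move again. We get
\[
w_s\geq s\prod_{t=0}^{s-1}\frac{u+s-t-1}{u+s-t}=\frac{us}{u+s},
\]
and $w_s\geq s$ if $f$ is deterministic.

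The set $T^s$ has size $k$, and we let $W^*=T^s$. At most $(m+1)^{s+1}\leq|S^s|$ ballots are within distance $s+1$ of $W^*$. Obtain $\bA$ from $\bA^s$ by distributing the voters of $S^s$ over these ballots so that each of them is cast. Lemma~\ref{lem:group} gives $w(W^*,f(\bA))\geq w_s$. Since $d(W,W^*)=2|W\setminus W^*|$, the third property follows.

For the first property, a voter outside $S^s$ casts a ballot $T^t\cup\{c\}$ for some $t<s$. As $T^t\subseteq W^*$, its distance from $W^*$ is at most $(s-t)+1\leq s+1$. The voters of $S^s$ are within distance $s+1$ of $W^*$ by construction.

For the second property, there are $m-d(W,W^*)$ candidates on which $W$ and $W^*$ agree. Starting from $W^*$, flip the membership of $s+1$ of them, or of all of them if there are fewer. The resulting ballot is cast in $\bA$, and its distance from $W$ is $\min\{m,\,d(W,W^*)+s+1\}$.
\end{proof}

\begin{theorem}
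\label{thm:det_lb}
Let $n\geq(m+1)^{2\kappa+1}$. Then every deterministic SP mechanism has ratio at least $D(m,k)$. For $m\geq 3k+1$ this bound is $3-\frac{2}{k+1}$.
\end{theorem}

\begin{proof}
By duality assume that $k\leq m/2$. The term $r=1$ of $D(m,k)$ equals one. For $2\leq r\leq k+1$, apply Lemma~\ref{lem:hard} with $s=r-1$. It gives a profile whose optimum is at most $r$, and on which the maximum cost of the mechanism is at least $\min\{m,3s+1\}=\min\{m,3r-2\}$. If $m\geq 3k+1$, the largest term is the one with $r=k+1$.
\end{proof}

Together, Theorems~\ref{thm:det_ub} and~\ref{thm:det_lb} show that in large electorates serial dictatorship is an optimal deterministic SP mechanism for every $m$ and $k$. In particular, nothing is gained by relaxing GSP to SP.

\section{Randomized Mechanisms}
\label{sec:rand}

A randomized mechanism can give every candidate a small chance, which accounts for the factor $1-1/q$ in Lemma~\ref{lem:split}. We shall see that this is essentially its only advantage. Throughout, let
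\[
\varphi(x)=\frac{ux}{u+x}\qquad\text{and}\qquad\psi(x)=\frac{\varphi(x)}{x+1},
\]
so that $R(m,k)=1+2\max_{1\leq s\leq\kappa}\psi(s)$. For $x>0$ we have
\begin{equation}
\label{eq:psi}
\psi(x)=\frac{u}{u+1+x+u/x}.
\end{equation}

\subsection{A Lower Bound}

\begin{theorem}
\label{thm:rand_lb}
Let $n\geq(m+1)^{2\kappa+1}$, and let $f$ be a randomized SP mechanism. If $m\geq 3\kappa+1$, then the ratio of $f$ is at least $R(m,k)$. For all $m$, and every integer $1\leq s\leq\kappa$, it is at least $1+2\psi(s)\big(1-\frac{s+1}{m}\big)$.
\end{theorem}

\begin{proof}
By duality assume that $k\leq m/2$. Apply Lemma~\ref{lem:hard} with $s$, and let $r=s+1$. For a committee $W$ write $\delta=d(W,W^*)$, so that $\E[\delta]\geq 2\varphi(s)$ under $f(\bA)$.

If $m\geq 3k+1$, then $\delta+r\leq 2k+(k+1)\leq m$ for every $W$. Hence $\mc(f(\bA),\bA)\geq r+2\varphi(s)$, and the ratio is at least $1+2\psi(s)$. For general $m$ we have $\delta,r\leq m$, and therefore $\min\{m,\delta+r\}\geq r+\delta(1-r/m)$. Taking expectations and dividing by $r$ gives the second claim.
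\end{proof}

\subsection{A Nearly Optimal Mechanism}

The quantity $\varphi(s)$ has a simple meaning. Let $k\leq m/2$, take a set of $k-s$ members of $W^*$, and complete it to a committee uniformly at random. Then $\varphi(s)$ is the expected number of elected candidates outside $W^*$. This suggests completing the ballot of voter 1 at random, a randomized version of the algorithm of LeGrand et al.~\cite{LMM07}.

Random completion alone is not enough. In the lower bound the optimum may be $s+1$, but in general it may be just $s$, in which case the ratio is close to three for small $s$. However, in that case the other ballots are informative: at least half of the candidates that any voter approves outside $A_1$ belong to $W^*$. By sampling two such candidates we expect to find one member of $W^*$, and this turns out to be exactly the missing amount.

\begin{mechanism}[Two Reserved Seats]
\label{mech:rand}
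If $|A_1|\leq k$, let $s=k-|A_1|$ and proceed as follows.
\begin{enumerate}
\item Elect all the candidates in $A_1$.
\item Let $j$ be the first voter for whom $B=A_j\setminus A_1$ is nonempty, and let $p=\min\{2,s,|B|\}$. Elect a uniformly random set $Q\subseteq B$ of size $p$. If there is no such voter, let $p=0$ and $Q=\emptyset$.
\item Fill the remaining $s-p$ seats uniformly at random from $C\setminus(A_1\cup Q)$.
\end{enumerate}
If $|A_1|>k$, run these steps on the complements of the ballots with committee size $m-k$, and return the complement of the result.
\end{mechanism}

\begin{theorem}
\label{thm:rand_ub}
Mechanism~\ref{mech:rand} is GSP and has ratio at most $R(m,k)+13/u\leq R(m,k)+26/m$.
\end{theorem}

The proof appears in Appendix~\ref{app:rand_ub}. We now collect what the two theorems say in different ranges of the parameters.

\begin{corollary}
\label{cor:rand}
Let $n\geq(m+1)^{2\kappa+1}$, and let $\rho$ be the optimal ratio of a randomized SP mechanism.
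\begin{enumerate}
\item If $m\geq 3k+1$, then $3-\frac{2}{k+1}-\frac{2k}{m}\leq\rho\leq 3-\frac{2}{k+1}$.
\item If $m\geq 3\kappa+1$ and $\kappa\geq\sqrt{u}$, then $\rho=3-\frac{4}{\sqrt{u}}\pm\bigO\big(\frac1m\big)$.
\item For all $m$ and $k$, $\rho=3-\Theta\big(\frac1\kappa+\frac{1}{\sqrt m}\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item follows from Theorem~\ref{thm:det_ub} and from $\psi(k)=\frac{k}{k+1}\big(1-\frac km\big)$.

For the second, $s+u/s\geq 2\sqrt u$ for all $s>0$, and $s+u/s\leq 2\sqrt u+1$ for $s=\lceil\sqrt u\rceil\leq\kappa$. By~\eqref{eq:psi}, $R(m,k)=3-4/\sqrt u\pm\bigO(1/u)$, and $u\geq m/2$.

For the third, take $s=\min\{\kappa,\lfloor\sqrt u\rfloor\}$ in Theorem~\ref{thm:rand_lb}. As $\psi(s)\geq 1-s/u-1/s$, we get $\rho\geq 3-\bigO(1/\kappa+1/\sqrt m)$. Conversely, Theorem~\ref{thm:det_ub} gives $\rho\leq 3-\frac{2}{\kappa+1}$, which suffices for bounded $m$. By~\eqref{eq:psi} we also have $\psi(s)\leq u/(1+\sqrt u)^2$ for all $s$, so Theorem~\ref{thm:rand_ub} gives $\rho\leq 3-\Omega(1/\sqrt m)$ for large $m$.
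\end{proof}

\section{Smaller Electorates}
\label{sec:few}

The construction of Lemma~\ref{lem:hard} adds one candidate at a time, and so needs exponentially many voters. But voters who are left behind late in the process are already close to $W^*$, and can afford to approve many candidates outside it. We may therefore double the length of the step each time, much as the edge lengths double in the tree of~\cite{AFPT09}.

\begin{theorem}
\label{thm:few}
Let $1\leq s\leq k$ and $q\geq 2$ be integers, and let $\ell=\lceil\log_2(s+1)\rceil$. If $m\geq k+q(s+1)$ and $n\geq q^{\ell+1}$, then every randomized SP mechanism has ratio at least
\[
1+\frac{2s}{s+1}\Big(1-\frac1q\Big)^{\ell+1}.
\]
If $q>k$, then every deterministic SP mechanism has ratio at least $1+\frac{2s}{s+1}$.
\end{theorem}

The proof appears in Appendix~\ref{app:few}. Taking $s=k$ and $q=k+1$, the tight deterministic bound $3-\frac{2}{k+1}$ holds with $k+(k+1)^2$ candidates and $(k+1)^{\lceil\log_2(k+1)\rceil+1}$ voters.

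The randomized bound is at least $3-\frac{2}{s+1}-\frac{2(\ell+1)}{q}$. Given $0<\epsilon\leq 1/2$, take $s=\lceil 4/\epsilon\rceil$ and $q=\lceil 4(\ell+1)/\epsilon\rceil$. Then for every $k\geq 4/\epsilon$ we get a lower bound of $3-\epsilon$, using $k+\bigO(\epsilon^{-2}\log(1/\epsilon))$ candidates and only $2^{\bigO(\log^2(1/\epsilon))}$ voters.

\appendix

\section{Proof of Theorem~\ref{thm:rand_ub}}
\label{app:rand_ub}

We treat incentives and approximation separately. In both parts we may assume by duality that $|A_1|\leq k$. Note that $k$ may then be larger than $m/2$.

\begin{lemma}
Mechanism~\ref{mech:rand} is GSP.
\end{lemma}

\begin{proof}
A truthful voter 1 gets a committee that contains $A_1$, which is the best possible. So consider a coalition without voter 1. Its reports affect the outcome only through the distribution of $Q$, which is always a subset of $C\setminus A_1$ of size at most $\min\{2,s\}$.

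A voter whose ballot is contained in $A_1$ is indifferent among all outcomes. This covers every voter before $j$, and every voter if $j$ does not exist. A coalition that consists only of voters after $j$ does not change the outcome. It remains to show that $j$ cannot gain from any choice of $Q$.

Let $b=|B|$ and $M=|C\setminus A_1|=m-k+s$. Fix $Q$, and let $h=|Q\cap B|\leq\min\{2,s,b\}=p$. The third step leaves $m-k$ of the $M-|Q|$ remaining candidates unelected. Hence the expected number of unelected members of $A_j$ is
\[
(b-h)\,\frac{m-k}{M-|Q|}\;\geq\;(m-k)\,\frac{b-h}{M-h}\;\geq\;(m-k)\,\frac{b-p}{M-p},
\]
where the last inequality holds because $b\leq M$. When $j$ is truthful, $|Q|=h=p$ and both inequalities are equalities. The cost of $j$ is an increasing affine function of this number, so $j$ does not gain.
\end{proof}

\begin{lemma}
Mechanism~\ref{mech:rand} has ratio at most $R(m,k)+13/u$.
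\end{lemma}

\begin{proof}
Let $W$ be the random outcome, let $W^*$ be optimal, and let $r=\opt(\bA)$. If $r=0$ then $W=A_1=W^*$. If voter $j$ does not exist, then $W$ contains every ballot and is optimal. We therefore assume that $r\geq 1$ and that $j$ exists. Let $\Delta=\E|W\setminus W^*|$. By~\eqref{eq:triangle}, the ratio on this profile is at most $1+2\Delta/r$.

Let $z=|A_1\setminus W^*|$. Then $|W^*\setminus A_1|=s+z$, and so
\begin{equation}
\label{eq:sz}
s+2z=d(A_1,W^*)\leq r.
\end{equation}
In the third step each remaining candidate is elected with probability $\frac{s-p}{m-k+s-p}$, and at most $m-k$ of these candidates are outside $W^*$. As $m-k\leq u$, this step elects at most $\varphi(s-p)$ candidates outside $W^*$ in expectation. Thus
\begin{equation}
\label{eq:Delta}
\Delta\leq z+\E|Q\setminus W^*|+\varphi(s-p).
\end{equation}
For $0\leq y\leq x$ we have $\varphi(x)-\varphi(y)=\frac{(x-y)u^2}{(u+x)(u+y)}\geq(x-y)\big(1-\frac{2x}{u}\big)$, that is,
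\begin{equation}
\label{eq:slope}
(x-y)+\varphi(y)\leq\varphi(x)+\frac{2x(x-y)}{u}.
\end{equation}

We claim that there is an integer $0\leq t\leq r-1$ such that
\begin{equation}
\label{eq:claim}
\frac{\Delta}{r}\leq\max\Big\{\frac12,\;\psi(t)\Big\}+\frac{6}{u}.
\end{equation}
By~\eqref{eq:sz}, the following three cases are exhaustive.

\smallskip
\noindent\emph{Case 1:} $z=0$ and $r\geq s+1$. By~\eqref{eq:Delta} and~\eqref{eq:slope}, $\Delta\leq p+\varphi(s-p)\leq\varphi(s)+4s/u$. Dividing by $r$ gives~\eqref{eq:claim} with $t=s$.

\smallskip
\noindent\emph{Case 2:} $z\geq 1$. Applying~\eqref{eq:slope} with $x=s+1$ and $y=s-p$,
\[
\Delta\leq(z-1)+(p+1)+\varphi(s-p)\leq(z-1)+\varphi(s+1)+\frac{6(s+1)}{u}.
\]
By~\eqref{eq:sz} we have $r\geq 2(z-1)+(s+2)$. Moreover,
\[
\frac{(z-1)+\varphi(s+1)}{2(z-1)+(s+2)}\leq\max\Big\{\frac12,\;\psi(s+1)\Big\},
\]
so~\eqref{eq:claim} holds with $t=s+1$.

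\smallskip
\noindent\emph{Case 3:} $z=0$ and $r=s$. Here $A_1\subseteq W^*$. Of the $s$ candidates in $W^*\setminus A_1$, voter $j$ approves exactly $|B\cap W^*|$. Therefore
\[
s=r\geq d(A_j,W^*)\geq s-|B\cap W^*|+|B\setminus W^*|.
\]
It follows that at most half of $B$ is outside $W^*$, and so $\E|Q\setminus W^*|\leq p/2$. We take $t=s-1$ and use~\eqref{eq:Delta}. If $s=1$, then $p=1$ and $\Delta\leq 1/2$. If $s\geq 2$ and $|B|=1$, then $B\subseteq W^*$ and $\Delta\leq\varphi(s-1)$. If $s\geq 2$ and $|B|\geq 2$, then $p=2$, and by~\eqref{eq:slope},
\[
\Delta\leq 1+\varphi(s-2)\leq\varphi(s-1)+\frac{2(s-1)}{u}.
\]
In each subcase, dividing by $r=s$ gives~\eqref{eq:claim}.

\smallskip
Now $\psi(1)=\frac{u}{2(u+1)}\geq\frac12-\frac{1}{2u}$. By~\eqref{eq:claim}, the ratio is at most
\[
1+2\max\{\psi(1),\psi(t)\}+\frac{13}{u}.
\]
Since $\psi(0)=0$, this proves the lemma if $t\leq\kappa$. Suppose that $t>\kappa$, and hence that $r\geq\kappa+2$. By~\eqref{eq:psi}, $\psi(x+1)\leq\psi(x)$ whenever $x(x+1)\geq u$. So if $\kappa(\kappa+1)\geq u$, then $\psi(t)\leq\psi(\kappa)$ and we are done. If $\kappa(\kappa+1)<u$, we use the trivial bound $\Delta\leq\kappa$ instead:
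\[
\frac{\Delta}{r}\leq\frac{\kappa}{\kappa+2}\leq\frac{\kappa u}{(\kappa+1)(u+\kappa)}=\psi(\kappa),
\]
where the middle inequality is equivalent to $\kappa(\kappa+1)\leq u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:few}}
\label{app:few}

Let $f$ be SP. Define $t_i=2^i-1$ for $0\leq i<\ell$, $t_\ell=s$ and $t_{\ell+1}=2s+1$. Since $2^{\ell-1}\leq s\leq 2^\ell-1$, for all $0\leq i\leq\ell$ we have
\begin{equation}
\label{eq:steps}
1\leq t_{i+1}-t_i\leq t_i+1\leq s+1.
\end{equation}

For $i=0,\ldots,\ell+1$ we construct a profile $\bA^i$ and a group $S^i$ of at least $q^{\ell+1-i}$ voters, who all cast a ballot $T^i$ of size $k-s+t_i$. Initially all voters cast the same ballot $T^0$ of size $k-s$, so that $w(T^0,f(\bA^0))\geq s$.

For $i\leq\ell$ we have $|T^i|\leq k$. By~\eqref{eq:steps} and the assumption on $m$, the set $C\setminus T^i$ contains $q$ disjoint sets of size $t_{i+1}-t_i$. Obtain $\bA^{i+1}$ by splitting $S^i$ along these sets. Let $S^{i+1}$ be the subgroup provided by Lemma~\ref{lem:split}, and let $T^{i+1}$ be its ballot.

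Write $\bA=\bA^{\ell+1}$ and $T=T^{\ell+1}$. Some voter casts $T$ in $\bA$, and $w(T,f(\bA))\geq s(1-1/q)^{\ell+1}$. As $|T|=k+s+1$, Equation~\eqref{eq:dist} gives
\[
\mc(f(\bA),\bA)\geq\E_{W\sim f(\bA)}[d(T,W)]\geq s+1+2s\Big(1-\frac1q\Big)^{\ell+1}.
\]
If $f$ is deterministic and $q>k$, the factor $(1-1/q)^{\ell+1}$ can be omitted.

It remains to bound the optimum. The set $W^*=T^\ell$ is a committee. Every ballot in $\bA$ has the form $T^i\cup B$, where $i\leq\ell$ and $|B|=t_{i+1}-t_i$. Since $T^i\subseteq W^*$, we get from~\eqref{eq:steps} that
\[
d(T^i\cup B,W^*)\leq(s-t_i)+(t_i+1)=s+1.
\]
Hence $\opt(\bA)\leq s+1$, and both bounds follow.
\qed

\end{document}
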